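\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Frv}{\mathsf{Fr}_{\vee}}
\newcommand{\FF}{\mathsf{FinFr}}
\newcommand{\FFv}{\mathsf{FinFr}_{\vee}}
\newcommand{\Dcpo}{\mathsf{Dcpo}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pc}{\breve{P}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\hs}{\heartsuit}
\DeclareMathOperator{\Up}{Up}
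\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Gr}{Gr}

\title{The classification of powerlocales with relation lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the endofunctors on the category of frames that preserve directed colimits and admit a relation lifting. Restriction to finite power sets is an equivalence between these functors and the contravariant functors from finite sets to frames that send pullbacks to Beck--Chevalley squares. The class contains the lower, upper, Vietoris, double and subprobability valuation powerlocales. The $T$-powerlocales $V_T$ of Venema, Vickers and Vosmaer are exactly those members that preserve discreteness.

It follows that monad structures and distributive laws for these functors extend uniquely to all locales from any invariant full subcategory containing the finite ones. Moreover, monad structures on $T$ correspond bijectively to comonad structures on $V_T$. Finally, if $T$ is countable on finite sets, then $V_TX$ is a sum of symmetric powers $X^K/G$, where $K$ is a Stone space and $G$ a group of homeomorphisms of $K$.
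\end{abstract}

\maketitle

\section{Introduction}

This paper determines all powerlocale constructions that are compatible with relations and with codirected limits of locales. Such a construction turns out to carry exactly as much information as its restriction to finite sets.

\subsection{Powerlocales}
A powerlocale is a hyperspace described by its frame of opens. The basic example is the Vietoris powerlocale of \citet{J82,J85}, which is generated by opens $\Box a$ and $\Diamond a$. Keeping only one kind of generator gives the upper and the lower powerlocale. These two compose, in either order, to the double powerlocale \citep{JV91}. Probabilistic choice is modelled by the locale of valuations \citep{V08}. Each of these constructions has its own generators and relations, and its structure is normally established by calculating with them.

\citet{VVV} introduced a construction with a parameter. To every finitary set functor $T$ preserving weak pullbacks they attach an endofunctor $V_T$ on the category $\Fr$ of frames, presented by the axioms of the coalgebraic cover modality. The finite power set functor yields the Vietoris powerlocale. The other four constructions above are not of this form, because they do not preserve discrete locales.

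Among the questions left open in that paper are the following. How exactly is $V_T$, as a functor on locales, related to $T$? Is $V_T$ a comonad on frames when $T$ is a monad? Is there a direct description of $V_T$, at least on compact Hausdorff spaces?

\subsection{Relation lifting}
A set functor extends to a locally monotone functor on relations if and only if it preserves weak pullbacks \citep{Barr,Trn}. A relation between two sets is the same thing as a join-preserving map between their power sets. This suggests a definition for frames: a \emph{relation lifting} of $F\colon\Fr\to\Fr$ is a locally monotone extension of $F$ to all join-preserving maps between frames.

We show that $F$ has a relation lifting if and only if it preserves \emph{exact} squares, that is, squares satisfying the Beck--Chevalley condition. Thus a property that \citet{VVV} require of the parameter $T$ also makes sense for the resulting functor on frames. One can then ask for all functors that have it.

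\subsection{Contribution}
Call $F\colon\Fr\to\Fr$ a \emph{powerlocale functor} if it preserves directed colimits and exact squares. Write $\Fin$ for the category of finite sets and $\Pc$ for the contravariant power set functor.

\begin{maintheorem}
The assignment $F\mapsto F\circ\Pc$ is an equivalence from the category of powerlocale functors to the category of functors $\Fin^{\op}\to\Fr$ that send pullbacks to exact squares. On both sides the morphisms are all natural transformations.
\end{maintheorem}

The definition mentions no presentation and no finiteness condition. Directed colimits of finite frames give only the coherent frames, so continuity alone does not determine $F$. What closes the gap is a generation theorem: every frame can be reached from finite frames by directed colimits and retracts along join-preserving maps (Theorem~\ref{t:gen}).

The classification has the following consequences.
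\begin{enumerate}
\item The five constructions listed above, with valuations of mass at most $1$, are powerlocale functors. So are all $V_T$ and all composites of these functors (Theorem~\ref{t:examples}).
\item The functors $V_T$ are exactly the powerlocale functors that preserve discreteness. The assignment $T\mapsto V_T$ is contravariant, full and faithful, and $V_SV_T\cong V_{ST}$. Monad structures on $T$ correspond bijectively to comonad structures on $V_T$ (Theorem~\ref{t:VT}). This answers the first two questions.
\item Natural transformations between powerlocale functors, and equations between them, transfer from small categories of spaces to all locales (Theorem~\ref{t:transfer}). As an application we obtain weak distributive laws between nondeterministic and probabilistic choice on the category of \emph{all} locales. On topological spaces, \citet{GL} obtains two of the three laws under additional hypotheses such as local or stable compactness.
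\item If $T$ is countable on finite sets, then for every locale $X$ we have $V_TX\cong\coprod_i X^{K_i}/G_i$. Here the $K_i$ are metrizable Stone spaces and $G_i$ is a group of homeomorphisms of $K_i$ (Theorems~\ref{t:sym} and~\ref{t:fraisse}). This gives an explicit metric description on Polish spaces and answers the third question (Corollary~\ref{c:metric}).
\end{enumerate}

\paragraph{\textit{Related work}}
The closest results are finitary. \citet{KR} characterize presentable functors on varieties by preservation of sifted colimits. \citet{BKV} extend set functors to posets, and \citet{BKPV} relate relation lifting on posets to exact squares. For set-valued functors, the construction in Lemma~\ref{l:finite} is the posetification of \citet{BKV}, followed by taking up-sets. Treating frames as algebras in dcpos, as in Lemma~\ref{l:dcpo}, follows \citet{VT} and \citet{JMV}.

On the topological side, \citet{BGV} lift set functors to spaces by means of chosen predicate liftings, and \citet{Sh} studies functors on compacta through inverse limits. The model for our main statement, and for the symmetric power formula, is the characterization of analytic functors by \citet{Joyal}.

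\medskip
\paragraph{\textit{Overview}}
Section~\ref{s:prelim} collects background. Section~\ref{s:lifting} develops relation lifting for frames, and Section~\ref{s:class} proves the Main Theorem. Examples and transfer results are in Section~\ref{s:examples}, and symmetric powers in Section~\ref{s:sym}. Section~\ref{s:future} lists open problems.

\section{Preliminaries}\label{s:prelim}

We reason classically, with the axiom of choice. For standard facts about locales see \citet{J82}.

\subsection{Frames}
A \emph{join map} is a map between frames that preserves all joins. Frames and join maps form a category $\Frv$ containing $\Fr$. The full subcategories of finite frames are $\FF$ and $\FFv$; we take them to be small. Maps are ordered pointwise, and a functor is \emph{locally monotone} if it preserves this order.

We write $\Omega X$ for the frame of a locale $X$, and we use the same name for an endofunctor of $\Fr$ and the corresponding functor on locales. The functor $\Pc\colon\Set^{\op}\to\Fr$ is full and faithful. Every finite frame is isomorphic to the frame $\Up Q$ of up-sets of a finite poset $Q$, and homomorphisms between these are inverse images of monotone maps. The free frame on a set $S$ is $\Free(S)$. For finite $n$ we have $\Free(n)=\Up(\Sier^n)$, where $\Sier=\{0<1\}$ is the Sierpi\'nski space.

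If a homomorphism $f$ has a left adjoint, we denote it by $f_!$; it is a join map. We call $f$ \emph{open} if moreover $f_!(b\wedge fa)=f_!b\wedge a$ for all $a,b$.

\begin{fact}[\citealp{JT}]\label{f:JT}\leavevmode
\begin{enumerate}
\item The coproduct $L\otimes M$ of frames is their tensor product as suplattices.
\item A join map $r$ on a frame factors through the quotient frame by relations $x_i\le y_i$ if and only if $r(x_i\wedge z)\le r(y_i\wedge z)$ for all $i$ and $z$.
\item Open homomorphisms compose. If $pf=qg$ is a pushout square and $f$ is open, then $q$ is open and $q_!p=gf_!$.
\end{enumerate}
\end{fact}

\begin{fact}[\citealp{Heck,dB}]\label{f:countable}
Countably presented frames are spatial. The frames of Polish spaces, and of countably based locally compact sober spaces, are countably presented.
\end{fact}

\subsection{Frames as dcpos}
The category $\Dcpo$ of directed complete posets and Scott-continuous maps is cocomplete and cartesian closed \citep[see][]{JMV}. By a \emph{sifted colimit} we mean a directed colimit or a reflexive coequalizer. In a cartesian closed category these commute with finite products.

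A subset of a colimit in $\Dcpo$ is the whole colimit if it contains the images of the injections and is closed under directed joins. So an equation or inequality between Scott-continuous maps holds everywhere once it holds on those images. We call this \emph{density}. It can be applied to several variables, one at a time.

\begin{lemma}\label{l:sifted}\leavevmode
\begin{enumerate}
\item Let $(C,\sqsubseteq)$ be a dcpo with least element $0$ and greatest element $1$. Suppose that Scott-continuous operations $\wedge,\vee$ make $(C,\wedge,\vee,0,1)$ a bounded distributive lattice. Then $\sqsubseteq$ is the lattice order and $C$ is a frame.
\item The forgetful functor $\Fr\to\Dcpo$ preserves and reflects sifted colimits. The functors $L\mapsto L^n$ from $\Fr$ to $\Dcpo$, for finite $n$, preserve them.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $x=x\wedge y$, then $x\sqsubseteq 1\wedge y=y$. If $x\sqsubseteq y$, then $x=x\wedge x\sqsubseteq x\wedge y\sqsubseteq x\wedge1=x$. So the orders agree, and meets distribute over finite and directed joins.

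(2) Let $C$ be the colimit in $\Dcpo$ of a sifted diagram of frames $L_i$. Since $C^n$ is the colimit of the $L_i^n$, the lattice operations and identities pass to $C$. By density, part (1) applies. A Scott-continuous map from $C$ to a frame is a homomorphism if and only if its restrictions to the $L_i$ are, so $C$ is the colimit in $\Fr$. Reflection follows because the forgetful functor reflects isomorphisms.
\end{proof}

\subsection{The $T$-powerlocale}
Let $T$ be a finitary set functor preserving weak pullbacks. It preserves injections and finite intersections. Up to isomorphism we may therefore assume that it preserves inclusions, by naming each element by the least finite set from which it comes.

For a relation $R\subseteq S\times S'$, the lifted relation $\ol TR$ is the image of $TR$ in $TS\times TS'$. For $\Phi\in TPS$ put $\lambda\Phi=\{\beta\in TS\mid(\beta,\Phi)\in\ol T{\in}\}$. The frame $V_TL$ has generators $\nabla\alpha$ for $\alpha\in TL$, and relations
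\begin{align*}
&(\nabla1)&&\nabla\alpha\le\nabla\beta&&\text{if }(\alpha,\beta)\in\ol T{\le},\\
&(\nabla2)&&\textstyle\bigwedge_{\gamma\in\Gamma}\nabla\gamma\le\bigvee\{\nabla(T{\bigwedge})\Psi\mid\Psi\in TPS_\Gamma,\ \Gamma\subseteq\lambda\Psi\}&&\text{for finite }\Gamma\subseteq TL,\\
&(\nabla3)&&\textstyle\nabla(T{\bigvee})\Phi\le\bigvee\{\nabla\beta\mid\beta\in\lambda\Phi\}&&\text{for }\Phi\in TPL.
\end{align*}
Here $S_\Gamma$ is the least finite subset of $L$ with $\Gamma\subseteq TS_\Gamma$.

\begin{fact}[\citealp{VVV}, Sections 2.3 and 3]\label{f:VVV}\leavevmode
\begin{enumerate}
\item The maps $\lambda$ are natural for both direct and inverse images. They are compatible with the unit $\eta$ and the multiplication $\bigcup$ of the power set monad.
\item $V_T$ is a functor, with $V_Tf(\nabla\alpha)=\nabla Tf(\alpha)$.
\item As a suplattice, $V_TL$ is presented by the $\nabla\alpha$ subject to $(\nabla1)$ and $(\nabla3)$.
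\item For the finite power set functor $P_\omega$, the functor $V_{P_\omega}$ is the Vietoris powerlocale.
\end{enumerate}
\end{fact}

\section{Relation lifting for frames}\label{s:lifting}

In this section we prove the analogue for frames of the theorem of Barr and Trnkov\'a. We then state the classification.

\begin{definition}
A commutative square $(f,g,p,q)$ of frame homomorphisms
\[
\xymatrix{L\ar[r]^f\ar[d]_g&M\ar[d]^p\\N\ar[r]_q&W}
\]
is \emph{exact} if $f$ and $q$ have left adjoints and $q_!p=gf_!$.
\end{definition}

A commutative square of sets is a weak pullback if and only if its image under $\Pc$ is exact.

\begin{definition}
A \emph{relation lifting} of $F\colon\Fr\to\Fr$ is a locally monotone functor $\ol F\colon\Frv\to\Frv$ extending $F$. A relation lifting $\ol H\colon\FFv\to\Frv$ of a functor $H\colon\FF\to\Fr$ is defined in the same way.
\end{definition}

The frame $N_h$ in the next proof is the one that \citet{BF} associate with a point of the lower powerlocale.

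\begin{theorem}\label{t:barr}
A functor $F\colon\Fr\to\Fr$ has a relation lifting if and only if it preserves exact squares. The lifting is unique.
\end{theorem}

\begin{proof}
A locally monotone functor preserves adjunctions. So a lifting satisfies $\ol F(f_!)=(Ff)_!$, and hence $F$ preserves exact squares.

For the converse, say that homomorphisms $L\xrightarrow{p}N\xleftarrow{q}M$ \emph{represent} a join map $h\colon L\to M$ if $q$ is open and $h=q_!p$. Every $h$ has a canonical representation. Let $N_h$ be the quotient of $L\otimes M$ by the relations $a\otimes1\le1\otimes ha$, and let $p,q$ be induced by the coproduct injections. By Fact~\ref{f:JT}(1,2), the formula
\[
r(a\otimes b)=ha\wedge b
\]
defines a join map $r\colon N_h\to M$, because $h(a\wedge a')\wedge b\le ha'\wedge ha\wedge b$. We have $rq(b)\le b$ and $a\otimes b\le q(ha\wedge b)$, so $r=q_!$. The formula also shows that $q$ is open and $rp=h$. Any lifting must therefore be given by
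\[
\ol Fh=(Fq)_!\circ Fp .
\]

Now assume that $F$ preserves exact squares, and take this formula as a definition. The adjoint exists because $(q,\id,\id,q)$ is exact. Let $L\xrightarrow{p'}N'\xleftarrow{q'}M$ represent some $h'\le h$. Then $p'a\le q'h'a\le q'ha$, so there is $j\colon N_h\to N'$ with $jp=p'$ and $jq=q'$. From $Fj\circ Fq=Fq'$ we obtain $(Fq')_!\circ Fj\le(Fq)_!$. Hence
\begin{equation}\label{e:rep}
(Fq')_!\circ Fp'\le\ol Fh .
\end{equation}
If $h'=h$, then $q'_!j(a\otimes b)=q'_!(p'a\wedge q'b)=ha\wedge b$. So $(q,\id,j,q')$ is exact, and \eqref{e:rep} is an equality.

Thus $\ol F$ is locally monotone and can be computed from any representation. It extends $F$, since $(f,\id)$ represents a homomorphism $f$. By Fact~\ref{f:JT}(3), two representations compose by a pushout, and this pushout is exact. As $F$ preserves its exactness, $\ol F$ preserves composition.
\end{proof}

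\begin{definition}
A \emph{powerlocale functor} is an endofunctor of $\Fr$ that preserves directed colimits and exact squares. A functor $A\colon\Fin^{\op}\to\Fr$ is \emph{exact} if it sends every pullback of finite sets to an exact square.
\end{definition}

Powerlocale functors are clearly closed under composition.

\begin{theorem}\label{t:main}
Restriction along $\Pc$ is an equivalence from the category of powerlocale functors to the category of exact functors $\Fin^{\op}\to\Fr$. Every powerlocale functor preserves sifted colimits.
\end{theorem}

\begin{remark}
Neither condition on $F$ can be dropped. The ideal completion $L\mapsto\Idl L$ has a relation lifting. The exponential $X\mapsto X^{\Sier}$ preserves all limits of locales. Both agree with the identity on finite sets, and neither is isomorphic to the identity.
\end{remark}

\section{The classification}\label{s:class}

We extend an exact functor first to finite frames (\S\ref{ss:finite}) and then to all frames (\S\ref{ss:extend}). The generation theorem of \S\ref{ss:gen} is then used in \S\ref{ss:proof} to show that there are no other powerlocale functors.

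\subsection{From finite sets to finite frames}\label{ss:finite}

\begin{lemma}\label{l:finite}
Restriction along $\Pc$ is an equivalence from the category of functors $\FF\to\Fr$ that have a relation lifting to the category of exact functors.
\end{lemma}

\begin{proof}
If $H$ has a relation lifting, then $H\Pc$ is exact, because the lifting preserves adjunctions.

Let $A$ be exact. For a relation $R\subseteq S\times S'$ between finite sets, with projections $\pi,\pi'$, put
\[
A_R=(A\pi)_!\circ A\pi'\colon AS'\to AS .
\]
A surjection $s$ splits, so $As$ is injective and $(As)_!\circ As=\id$. Hence $A_R$ can be computed from any finite span with image $R$. Together with exactness this gives $A_{R;R'}=A_R\circ A_{R'}$. If $j$ is an inclusion $R\subseteq R'$, then $(Aj)_!\circ Aj\le\id$ gives $A_R\le A_{R'}$. For the graph of a function we have $A_{\Gr f}=Af$.

For a finite poset $Q$, let $\pi,\pi'$ be the projections of the relation $\ge$, and define
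\begin{equation}\label{e:HA}
H_A(\Up Q)=\{u\in AQ\mid A\pi'(u)\le A\pi(u)\}.
\end{equation}
This is a subframe of $AQ$. Since $A_{\ge}$ is an idempotent above the identity, it is also the set of fixed points of $A_\ge$.

A join map $k\colon\Up Q'\to\Up Q$ determines the relation $R_k=\{(x,y)\mid x\in k({\uparrow}y)\}$. This relation is monotone in $k$, and we have $R_{\id}={\ge}$ and $R_{kl}=R_k;R_l$. So the restrictions of the maps $A_{R_k}$ form a locally monotone functor $\FFv\to\Frv$. If $k=f^{-1}$ for a monotone $f$, then $R_k=\Gr f;{\ge}$. In that case $A_{R_k}$ restricts to the same map as $Af$, which is a homomorphism. Thus $H_A\colon\FF\to\Fr$ has a relation lifting, and $H_A\Pc=A$.

Next suppose that $A=H\Pc$, where $H$ has a lifting $\ol H$. Let $i\colon\Up Q\to\Pc Q$ be the inclusion and let $c\colon\Pc Q\to\Up Q$ be upward closure. Then $ci=\id$ and $ic=(\Pc\pi)_!\circ\Pc\pi'$, so $\ol H(ic)=A_\ge$. Hence $Hi$ is injective with image $H_A(\Up Q)$. As $i$ is natural in $Q$, we obtain $H\cong H_A$.

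Finally, a natural transformation $A\to A'$ preserves the inequality in \eqref{e:HA}, so it restricts to a natural transformation $H_A\to H_{A'}$. This is its only extension, because the maps $H_{A'}i$ are injective.
\end{proof}

\subsection{From finite frames to all frames}\label{ss:extend}
Fix $H\colon\FF\to\Fr$ with a relation lifting $\ol H$. The letter $D$ always denotes a finite frame. The sets $\Fr(D,L)$ and $\Frv(D,L)$ are dcpos, with directed joins computed pointwise.

\begin{definition}\label{d:hat}
For a frame $L$, let $\wh HL$ be the frame with generators $[u,e]$, for $e\in\Fr(D,L)$ and $u\in HD$, subject to the following relations.
\begin{itemize}
\item[(E1)] For each $e$, the map $u\mapsto[u,e]$ is a frame homomorphism.
\item[(E2)] $[Hk(u),e]=[u,ek]$ for every $k$ in $\FF$.
\item[(E3)] For each $u$, the map $e\mapsto[u,e]$ is Scott-continuous.
\end{itemize}
For a homomorphism $f\colon L\to M$ put $\wh Hf[u,e]=[u,fe]$.
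\end{definition}

\begin{lemma}\label{l:dcpo}
Let $E$ be a dcpo, and let $\phi_D\colon HD\times\Fr(D,L)\to E$ be Scott-continuous maps satisfying {\rm(E2)}. There is a unique Scott-continuous map $\wh HL\to E$ that sends each $[u,e]$ to $\phi_D(u,e)$.
\end{lemma}

\begin{proof}
Let $C$ be the dcpo with this universal property, namely the coend $\int^DHD\times\Fr(D,L)$ in $\Dcpo$. Denote its generators by $[u,e]$ as well. By cartesian closedness, a Scott-continuous map on $C\times C$ is given by a Scott-continuous function of two generators that respects (E2) in each of them. For $*\in\{\wedge,\vee\}$ we may therefore define
\[
[u_1,e_1]*[u_2,e_2]=[H\iota_1(u_1)*H\iota_2(u_2),\,(e_1,e_2)].
\]
Here $\iota_1,\iota_2$ are the injections into the finite frame $D_1\otimes D_2$, and $(e_1,e_2)$ is the copairing.

Applying (E2) to the codiagonal gives $[u_1,e]*[u_2,e]=[u_1*u_2,e]$. Applying it to the maps out of the initial frame shows that $0:=[0,e]$ and $1:=[1,e]$ do not depend on $e$. By taking a coproduct, any finitely many generators can be written with a common $e$. So the distributive lattice identities, and $0\sqsubseteq x\sqsubseteq1$, hold for generators. By density they hold throughout $C$, which is a frame by Lemma~\ref{l:sifted}(1).

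The generators of $C$ satisfy (E1)--(E3). A family satisfying (E1)--(E3) in a frame $M$ induces a unique Scott-continuous map $C\to M$. This map preserves the lattice operations on generators, and hence everywhere. Thus $C\cong\wh HL$.
\end{proof}

\begin{lemma}\label{l:hat}
The functor $\wh H$ has a relation lifting and preserves sifted colimits. Its restriction to $\FF$ is isomorphic to $H$.
\end{lemma}

\begin{proof}
Let $\eta_D\colon D\to D^\dagger$ be the universal join map from $D$ into a frame. The frame $D^\dagger$ is finitely generated, hence finite. Every join map $e\colon D\to L$ is $e^\dagger\eta_D$ for a unique homomorphism $e^\dagger$, and $e\mapsto e^\dagger$ is an order isomorphism.

A family $\phi$ as in Lemma~\ref{l:dcpo} extends to join maps $e$ by
\begin{equation}\label{e:dagger}
\phi_D(u,e)=\phi_{D^\dagger}(\ol H\eta_D(u),e^\dagger).
\end{equation}
If $e$ is a homomorphism, then $e^\dagger=e\circ\id^\dagger$ and $\id^\dagger\eta_D=\id$, so this agrees with the old value. For a join map $k\colon D'\to D$ we have $(ek)^\dagger=e^\dagger(\eta_Dk)^\dagger$. Hence, omitting the subscripts of $\phi$,
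\[
\phi(u,ek)=\phi\big(\ol H(\eta_Dk)(u),e^\dagger\big)=\phi(\ol Hk(u),e).
\]
So the extension satisfies (E2) for all join maps. It is the only such extension, because (E2) for $\eta_D$ forces \eqref{e:dagger}. In particular $[u,e]$ now makes sense for join maps $e$, and it preserves joins in $u$. As a dcpo,
\begin{equation}\label{e:coend}
\wh HL\cong\int^{D\in\FFv}HD\times\Frv(D,L).
\end{equation}

By \eqref{e:coend}, a join map $h\colon L\to M$ induces a Scott-continuous map $\wh HL\to\wh HM$ with $[u,e]\mapsto[u,he]$. This map preserves finite joins of generators with a common $e$. By density it is a join map, and it depends functorially and monotonically on $h$. This is the relation lifting.

The frame $D=\Up Q$ is a retract of $\Pc Q$ in $\FFv$. So $\Frv(D,L)$ is a retract of $\Frv(\Pc Q,L)\cong L^Q$, naturally in $L$. By Lemma~\ref{l:sifted}(2), each functor $L\mapsto HD\times\Frv(D,L)$ preserves sifted colimits. Their colimit \eqref{e:coend} does too, and by the same lemma so does $\wh H$.

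For finite $L$, the maps $u\mapsto[u,\id]$ and $[u,e]\mapsto He(u)$ are mutually inverse. The second one respects (E3) because $H$ is locally monotone and $\Fr(D,L)$ is finite.
\end{proof}

\subsection{A generation theorem}\label{ss:gen}
A frame is \emph{zero-dimensional} if every element is a join of complemented elements. The following construction is modelled on the familiar open covers by spaces of sequences \citep{JT,dB}.

\begin{lemma}\label{l:cover}
Every frame is a retract, in $\Frv$, of a zero-dimensional frame.
\end{lemma}

\begin{proof}
Give $L$ the discrete topology. Let $Z\subseteq L^{\mathbb N}$ be the zero-dimensional space of eventually constant sequences $z_0\ge z_1\ge\cdots$, and let $\ell(z)$ be the final value of $z$. The set $W_a=\{z\mid\ell(z)\le a\}$ is open, since it consists of the sequences having some term below $a$. Define a join map $r\colon\Omega Z\to L$ by $r(O)=\bigvee_{z\in O}\ell(z)$. We claim that
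\begin{equation}\label{e:frob}
r(O\cap W_a)=r(O)\wedge a .
\end{equation}
The inequality $\le$ is clear. Given $z\in O$, choose $n$ so large that $z_n=\ell(z)$ and that $O$ contains every element of $Z$ beginning with $z_0,\dots,z_n$. The sequence $z_0,\dots,z_n,z_n\wedge a,z_n\wedge a,\dots$ lies in $O\cap W_a$ and has final value $\ell(z)\wedge a$. This proves \eqref{e:frob}.

Identify $O$ and $O'$ when $r(O\cap U)=r(O'\cap U)$ for all open $U$. This is a frame congruence. The quotient $M$ is zero-dimensional, and $r$ descends to a join map $M\to L$. Let $s(a)\in M$ be the class of $W_a$. By \eqref{e:frob}, for any family $(a_i)$ and any open $U$,
\[
r\big(W_{\bigvee a_i}\cap U\big)=r(U)\wedge\bigvee\nolimits_ia_i=r\Big(\bigcup\nolimits_iW_{a_i}\cap U\Big).
\]
So $s$ is a join map. Taking $O=Z$ in \eqref{e:frob} gives $rs=\id$.
\end{proof}

\begin{theorem}\label{t:gen}
Let $\mathcal K$ be a class of frames that contains the finite frames and is closed under directed colimits in $\Fr$ and under retracts in $\Frv$. Then $\mathcal K$ contains every frame.
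\end{theorem}

\begin{proof}
By Lemma~\ref{l:cover} it suffices to treat a zero-dimensional frame $M$. Let $B$ be its Boolean algebra of complemented elements. The frame $\Idl B$ is the directed colimit of the finite subalgebras of $B$, so it lies in $\mathcal K$. For each ideal $J$, the frame ${\downarrow}J=\{I\in\Idl B\mid I\subseteq J\}$ is a retract of $\Idl B$ in $\Frv$, through the inclusion and $I\mapsto I\cap J$. Hence ${\downarrow}J\in\mathcal K$.

The ideals $J$ with $\bigvee J=1$ in $M$ are closed under finite intersections. The corresponding quotients ${\downarrow}J$ of $\Idl B$ therefore form a directed diagram in $\Fr$. A cocone on it is a homomorphism $\phi$ on $\Idl B$ that sends all these $J$ to $1$. The surjection $\bigvee\colon\Idl B\to M$ is such a cocone, and we show that every other one factors through it.

Suppose that $\bigvee I\le\bigvee I'$ and $b\in I$. The ideal $J={\downarrow}\neg b\vee I'$ has join $1$, so
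\[
\phi({\downarrow}b)=\phi({\downarrow}b\cap J)\le\phi(I').
\]
It follows that $\phi(I)\le\phi(I')$, as required. Thus $M$ is the colimit of the diagram, and $M\in\mathcal K$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{ss:proof}
To compare a given functor with the extension of its restriction, we must verify (E3). This kind of continuity comes for free.

\begin{lemma}\label{l:theta}
Let $F\colon\Fr\to\Fr$ be locally monotone and preserve directed colimits. Suppose that its restriction $H$ to $\FF$ has a relation lifting. Then
\[
\theta_L[u,e]=Fe(u)
\]
defines a natural transformation $\theta\colon\wh H\to F$, which is invertible on finite frames.
\end{lemma}

\begin{proof}
Only (E3) requires an argument. Let $e$ be the join of a directed family $(e_i)_{i\in I}$ in $\Fr(D,L)$, and let $u\in FD$. By local monotonicity it suffices to show that $Fe(u)\le\bigvee_iFe_i(u)$. A surjection $\Free(n)\to D$ is split in $\FFv$ by its left adjoint, so $H$ sends it to a surjection. We may therefore assume that $D=\Free(n)$.

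Let $N$ be the free frame on generators $x_m^i$, for $m\in n$ and $i\in I$. Define homomorphisms $s\colon D\to N$ and $t\colon N\to L$ by
\[
s(m)=\bigvee\nolimits_ix^i_m,\qquad t(x^i_m)=e_i(m).
\]
Then $ts=e$. The frame $N$ is the directed colimit of the frames $N_J=\Free(n\times J)$, for finite $J\subseteq I$. Each inclusion $\iota_J\colon N_J\to N$ has a retraction $r_J$ that sends the remaining generators to $0$.

In a directed colimit of frames, every element is a join of elements coming from the stages. Hence $Fs(u)$ is a join of elements $F\iota_J(w)$ with $w\in FN_J$. Applying $Fr_J$ to $F\iota_J(w)\le Fs(u)$ gives $w\le F(r_Js)(u)$. Choose $i$ with $e_i\ge e_j$ for all $j\in J$. Then $t\iota_Jr_Js\le e_i$, as one sees on generators. Consequently
\[
Ft(F\iota_J(w))\le F(t\iota_Jr_Js)(u)\le Fe_i(u).
\]
The elements on the left have join $Ft(Fs(u))=Fe(u)$, which completes the proof.
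\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $F$ be a powerlocale functor, with lifting $\ol F$ given by Theorem~\ref{t:barr}. Let $H$ and $\ol H$ be their restrictions to finite frames. By \eqref{e:dagger}, for every join map $e\colon D\to L$,
\[
\theta_L[u,e]=Fe^\dagger(\ol F\eta_D(u))=\ol Fe(u).
\]
Hence $\theta$ is natural with respect to all join maps. Consider the class of frames $L$ for which $\theta_L$ is invertible. It is closed under retracts in $\Frv$, since a retract of an isomorphism is an isomorphism. It contains the finite frames. It is closed under directed colimits, which both $\wh H$ and $F$ preserve. By Theorem~\ref{t:gen}, $\theta$ is an isomorphism.

Together with Lemma~\ref{l:hat}, this shows that the powerlocale functors are exactly the functors $\wh H$, up to isomorphism. In particular they preserve sifted colimits.

A natural transformation $\rho\colon H\to H'$ extends to $\wh H\to\wh{H'}$ by $[u,e]\mapsto[\rho_D(u),e]$. The extension is unique because $[u,e]=\wh He[u,\id]$. So restriction to $\FF$ is an equivalence onto the functors with a relation lifting, and Lemma~\ref{l:finite} finishes the proof.
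\end{proof}

\section{Examples and transfer}\label{s:examples}

We first reduce the recognition of powerlocale functors to a check on finite frames, and carry out this check for the standard examples. We then draw consequences for monads and distributive laws.

\subsection{Recognizing powerlocale functors}

\begin{lemma}\label{l:recog}
Let $F\colon\Fr\to\Fr$ be locally monotone and preserve sifted colimits. If its restriction to $\FF$ has a relation lifting, then $F$ is a powerlocale functor.
\end{lemma}

\begin{proof}
The transformation $\theta$ of Lemma~\ref{l:theta} is invertible on free frames, since these are directed colimits of finite frames. Every frame is a reflexive coequalizer of free frames, so $\theta$ is invertible everywhere.
\end{proof}

A \emph{modal presentation} consists of a set of operator symbols $\hs$ of finite arities, and a set of \emph{schemes}. A scheme is an equation in finitely many variables. Its two sides are arbitrary joins of finite meets of expressions $\hs(t_1,\dots,t_n)$, where the $t_j$ are finite lattice terms.

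The functor so presented sends $L$ to the frame generated by the symbols $\hs(a_1,\dots,a_n)$ with $a_j\in L$. The relations say that each $\hs$ is Scott-continuous and that all instances of the schemes hold.

\begin{lemma}\label{l:modal}
A functor with a modal presentation is locally monotone and preserves sifted colimits.
\end{lemma}

\begin{proof}
Local monotonicity can be checked on generators. Let $L$ be a sifted colimit of frames $L_i$. A homomorphism $FL\to M$ is a family of Scott-continuous maps $L^n\to M$ satisfying the schemes. By Lemma~\ref{l:sifted}(2), a Scott-continuous map on $L^n$ is the same as a compatible family of such maps on the $L_i^n$. The two sides of a scheme in $m$ variables are Scott-continuous maps $L^m\to M$. So they agree if and only if they agree on each $L_i^m$.
\end{proof}

\subsection{The standard powerlocales}
The following functors are defined by modal presentations.
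\begin{itemize}
\item The \emph{lower} powerlocale $P_\Diamond$ has one unary operator $\Diamond$, preserving finite joins. Its positive part $P_\Diamond^+$ adds the scheme $\Diamond1=1$.
\item The \emph{upper} powerlocale $P_\Box$ has one unary operator $\Box$, preserving finite meets. Its positive part $P_\Box^+$ adds the scheme $\Box0=0$.
\item The \emph{double} powerlocale $\mathbb P$ has one unary operator and no schemes.
\item The locale $\Val$ of \emph{subprobability valuations} has unary operators $\Diamond_r$ for $r\in\mathbb Q$, where $\Diamond_ra$ means that the measure of $a$ exceeds $r$. The schemes are $\Diamond_ra=1$ for $r<0$, $\Diamond_ra=0$ for $r\ge1$, $\Diamond_00=0$, $\Diamond_ra=\bigvee_{s>r}\Diamond_sa$, and, for each $t$,
\[
\bigvee_{r+s=t}\Diamond_ra\wedge\Diamond_sb=\bigvee_{r+s=t}\Diamond_r(a\vee b)\wedge\Diamond_s(a\wedge b).
\]
\end{itemize}

\begin{theorem}\label{t:examples}
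The functors $P_\Diamond$, $P^+_\Diamond$, $P_\Box$, $P^+_\Box$, $\mathbb P$, $\Val$ and all $V_T$ are powerlocale functors. Moreover $V_T\Pc\cong\Pc T$ on the category of all sets.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:recog} and~\ref{l:modal}, we need a modal presentation and a relation lifting on finite frames. Let $k\colon D\to D'$ be a join map between finite frames.

\smallskip
\emph{Lower, upper and double powerlocales.} The frames $P_\Diamond D$ and $\mathbb PD$ are free on $D$ as a join-semilattice and as a poset, respectively. So $k$ induces homomorphisms, functorially and monotonically. For $P_\Diamond^+D\cong{\downarrow}\Diamond1\subseteq P_\Diamond D$ we take the restriction of this homomorphism, which is a join map. The frames $P_\Box D$ and $P^+_\Box D$ consist of the down-sets and the non-empty down-sets of $D$. Here we take $u\mapsto{\downarrow}k[u]$. In each case this is the usual action when $k$ is a homomorphism.

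\smallskip
\emph{Valuations.} The frame $\Val D$ is countably presented, hence spatial. For $D=\Up Q$ its points are the valuations $\mu(U)=\sum_{x\in U}\mu_x$, with weights $\mu_x\ge0$ of total at most $1$. The topology is generated by the sets $\{\mu\mid\mu(U)>r\}$, so open sets are upward closed in the pointwise order. For an open set $u$, let $k_\sharp u$ be the set of points $\nu$ of $\Val D'$ such that
\[
\mu\le\nu\circ k\quad\text{for some }\mu\in u .
\]

This set is open. Indeed, given such $\mu$ and $\nu$, choose $c<1$ with $c\mu\in u$. The set of $\nu'$ with $\nu'(d)>c\nu(d)$ whenever $\nu(d)>0$ is a neighbourhood of $\nu$, and its members satisfy $c\mu\le\nu'k$. The map $k_\sharp$ preserves unions and is monotone in $k$. For a homomorphism $k$ it is $\Val k$.

Given another join map $k'\colon\Up Q'\to\Up Q''$, with $D'=\Up Q'$, the inclusion $k'_\sharp k_\sharp u\subseteq(k'k)_\sharp u$ is clear. For the converse, suppose that $\mu\le\kappa k'k$ for a valuation $\kappa$ on $\Up Q''$. We need $\nu$ with $\mu\le\nu k$ and $\nu\le\kappa k'$. We argue as in the splitting lemma of \citet{Jones}. For each $S\subseteq Q$ we have
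\[
\sum_{x\in S}\mu_x\le\mu({\uparrow}S)\le\kappa\Big(\bigcup_{x\in S}k'k({\uparrow}x)\Big).
\]
By the supply--demand theorem \citep{Gale}, there are therefore numbers $t_{xz}\ge0$, indexed by the pairs with $z\in k'k({\uparrow}x)$, such that $\sum_zt_{xz}=\mu_x$ and $\sum_xt_{xz}\le\kappa_z$. For each such pair choose $y(x,z)\in k({\uparrow}x)$ with $z\in k'({\uparrow}y(x,z))$. Put $\nu=\sum t_{xz}\delta_{y(x,z)}$, which has the same total mass as $\mu$. If $x\in U$ then $y(x,z)\in kU$, so $\mu\le\nu k$. If $y(x,z)\in U'$ then $z\in k'U'$, so $\nu\le\kappa k'$.

\smallskip
\emph{The $T$-powerlocales.} For a join map $h$, the assignment $\nabla\alpha\mapsto\nabla Th(\alpha)$ respects $(\nabla1)$. It respects $(\nabla3)$ by naturality of $\lambda$. By Fact~\ref{f:VVV}(3), this defines a relation lifting.

To obtain a modal presentation, put $\hs_\xi(a)=\nabla Ta(\xi)$ for $\xi\in Tn$ and $a\in L^n$. Since $T$ is finitary, giving the $\nabla\alpha$ amounts to giving the $\hs_\xi(a)$ subject to the schemes $\hs_{Tf(\xi)}(a)=\hs_\xi(a\circ f)$. Relation $(\nabla1)$ says that each $\hs_\xi$ is monotone.

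Any $\Phi\in TPL$ is $TA(\xi)$ for some $\xi\in Tn$ and $A\in(PL)^n$. We have $\beta\in\lambda\Phi$ if and only if $(\beta,\xi)\in\ol T\{(b,i)\mid b\in A_i\}$. By finitarity, $\lambda\Phi$ is thus the union of the sets $\lambda TA'(\xi)$ with finite $A_i'\subseteq A_i$. So $(\nabla3)$ follows from Scott continuity and its instances with $\Phi\in TP_\omega L$. Conversely, let the $A_i$ be the projections of a directed family $(a^j)$ in $L^n$. Then every $\beta\in\lambda TA'(\xi)$ is $\ol T{\le}$-below some $Ta^j(\xi)$. Hence $(\nabla1)$ and $(\nabla3)$ imply Scott continuity.

An instance of $(\nabla2)$, or of $(\nabla3)$ with $\Phi\in TP_\omega L$, involves only finite meets and joins of the elements of a finite set $S\subseteq L$. It is the image of the corresponding instance in $V_T\Free(S)$. We read the latter as a scheme in the variables $S$; all instances of this scheme are valid because $V_T$ is a functor. This completes the modal presentation.

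Finally, consider $L=\Pc S$. By Fact~\ref{f:VVV}(1,3), the assignment $\nabla\Phi\mapsto\lambda\Phi$ defines a join map $V_T\Pc S\to\Pc TS$, natural in $S$. Its inverse is $U\mapsto\bigvee_{\xi\in U}\nabla T\eta(\xi)$. Indeed, $\lambda T\eta(\xi)=\{\xi\}$, and $\nabla\Phi=\bigvee_{\xi\in\lambda\Phi}\nabla T\eta(\xi)$ by $(\nabla1)$ and by $(\nabla3)$ applied to $TP\eta(\Phi)$.
\end{proof}

\subsection{Monads and distributive laws}
Call a powerlocale functor \emph{discrete} if it sends finite power sets to power sets, up to isomorphism.

\begin{theorem}\label{t:VT}
The assignment $T\mapsto V_T$ is a contravariant equivalence between finitary set functors preserving weak pullbacks and discrete powerlocale functors. It is monoidal for composition, so that $V_SV_T\cong V_{ST}$. Monad structures on $T$ correspond bijectively to comonad structures on $V_T$.
\end{theorem}

\begin{proof}
Let $F$ be discrete. Since $\Pc$ is full and faithful, $F\Pc\cong\Pc T$ on $\Fin$ for some $T\colon\Fin\to\Set$. Exactness says that $T$ sends pullbacks to weak pullbacks. The finitary extension of $T$ to $\Set$ then preserves weak pullbacks, since two elements with a common image already have one in a cospan of finite sets. By Theorems~\ref{t:main} and~\ref{t:examples}, $F\cong V_T$.

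By Theorem~\ref{t:main}, natural transformations $V_T\to V_{T'}$ correspond to natural transformations $T'\to T$ on finite sets. As the functors are finitary, these are the natural transformations on all sets.

By Theorem~\ref{t:examples}, discrete powerlocale functors preserve the full subcategory of all power sets, which is equivalent to $\Set^{\op}$. So they are closed under composition, and the inverse of $T\mapsto V_T$ is restriction to this subcategory. Restriction commutes with composition, so the equivalence is monoidal. A contravariant monoidal equivalence matches monoid structures with comonoid structures.
\end{proof}

\begin{theorem}\label{t:transfer}
Let $\mathcal C$ be a full subcategory of $\Fr$ containing the finite frames.
\begin{enumerate}
\item If $F$ and $F'$ are powerlocale functors, then every natural transformation $F|_{\mathcal C}\to F'|_{\mathcal C}$ extends uniquely to $\Fr$.
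\item Suppose that $\mathcal C$ is closed under some given powerlocale functors. Any family of natural transformations on $\mathcal C$ between their composites extends uniquely to $\Fr$. The extensions satisfy every equation, formed by composition and whiskering, that holds on $\mathcal C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Restrict the transformation to $\FF$, and extend it as in the proof of Theorem~\ref{t:main}. The result agrees with the original on each $L\in\mathcal C$. This follows from naturality, because the elements $Fe(u)$ with $e\in\Fr(D,L)$ generate $FL$.

(2) Composites are powerlocale functors, so (1) gives the extensions. The two sides of an equation agree on $\mathcal C$, and hence everywhere by (1).
\end{proof}

A \emph{weak distributive law} of a monad $S$ over a monad $M$ is a natural transformation $MS\to SM$ that satisfies Beck's equations, except possibly the one for the unit of $M$ \citep{Garner}. Write $V^+$ for the positive Vietoris powerlocale, that is, $V_T$ for the functor of non-empty finite subsets.

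\begin{corollary}\label{c:weak}
On the category of all locales, each of the monads $P_\Diamond^+$, $P_\Box^+$ and $V^+$ has a weak distributive law over $\Val$. It is the unique one that restricts to the law of \citet{GL} on countably based stably compact spaces.
\end{corollary}

\begin{proof}
Let $F$ be one of the four functors. It sends finite frames to countably presented frames. A countably presented frame is a reflexive coequalizer of countably generated free frames, and these are sequential colimits of finite frames. So $F$ preserves countable presentability.

Let $X$ be a countably based stably compact space. By Fact~\ref{f:countable}, $FX$ is spatial and countably based. Its points are, respectively, the non-empty closed sets, the non-empty compact saturated sets, the lenses, and the continuous subprobability valuations of $X$. The topologies are the lower Vietoris, upper Vietoris, Vietoris and weak topology \citep{J85,V97,V08}. All four spaces are again stably compact \citep{Lawson}.

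\citet{GL} proves that on stably compact spaces each of the first three monads has a weak distributive law over the fourth. Apply Theorem~\ref{t:transfer}(2) to these laws, and to the units and multiplications.
\end{proof}

\section{Symmetric powers}\label{s:sym}

In this section we describe $V_T$ without generators and relations. We first treat functors defined by a group action, and then show that all countable functors are sums of these.

Let $K$ be a Stone space and $G$ a group of homeomorphisms of $K$. For a set $S$, let $C(K,S)$ be the set of locally constant maps $K\to S$. Put
\[
T_{K,G}(S)=C(K,S)/G,
\]
where $G$ acts by precomposition. This functor is finitary. It preserves weak pullbacks: if $f\phi=f'\psi g$ with $g\in G$, then $(\phi,\psi g)$ takes values in the pullback of $f$ and $f'$.

Since $K$ is locally compact, the exponential $X^K$ exists for every locale $X$. The locale $\Sier^K$ is $\Omega K$ with its Scott topology, and the points of $X^K$ carry the compact-open topology \citep{Hyland}. The quotient locale $X^K/G$ has as its frame the $G$-invariant opens of $X^K$.

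\begin{theorem}\label{t:sym}
For $T=T_{K,G}$ there is an isomorphism $V_TX\cong X^K/G$, natural in the locale $X$.
\end{theorem}

\begin{proof}
Put $E=C(K,-)$. We first show that $V_EX\cong X^K$. Let $F$ be the endofunctor of $\Fr$ given by $X\mapsto X^K$. It preserves all colimits, since $(-)^K$ is a right adjoint on locales. It is locally monotone, because an inequality between two maps $X\to Y$ is the same as a map $X\times\Sier\to Y$, and this induces $X^K\times\Sier\to Y^K$.

Let $Q$ be a finite poset. By \eqref{e:HA}, $V_E(\Up Q)$ is the frame of up-sets of $EQ$ in the pointwise order. Evaluation $EQ\times K\to Q$ is continuous for the up-set topologies. As $K$ is locally compact, this product is also the product of locales. By transposing, we obtain a natural transformation $F\to V_E$ on $\FF$.

For $Q=\Sier^n$, the locale $Q^K$ is the algebraic lattice $(\Omega K)^n$ with its Scott topology, and $EQ$ is the poset of its compact elements. So the transformation is invertible on finite free frames. Every finite frame is a reflexive coequalizer of finite free frames, so it is invertible on all of $\FF$. By Lemma~\ref{l:recog}, $F$ is a powerlocale functor, and Theorem~\ref{t:main} gives $F\cong V_E$. This isomorphism is $G$-equivariant on finite sets, and hence everywhere.

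The quotient map $E\to T$ induces $\iota\colon V_T\to V_E$. By \eqref{e:HA} and surjectivity of $E\to T$, the map $\iota_D$ identifies $V_TD$ with the $G$-invariant elements of $V_ED$, for each finite frame $D$. So there are join maps $\sigma_D\colon V_ED\to V_TD$, natural in $D\in\FF$, with
\[
\sigma\iota=\id\qquad\text{and}\qquad\iota\sigma(x)=\bigvee_{g\in G}g\cdot x .
\]
By Lemma~\ref{l:dcpo}, the assignment $[u,e]\mapsto[\sigma_D(u),e]$ defines a Scott-continuous map $\sigma_L\colon V_EL\to V_TL$ for every frame $L$. The two equations hold on generators, and so on all elements. They say that $\iota_L$ is injective and that its image consists of the $G$-invariant elements.
\end{proof}

The next theorem is a projective Fra\"iss\'e construction in the sense of \citet{IS}. See \citet{Pan} for the relation between such constructions and groups of homeomorphisms.

\begin{theorem}\label{t:fraisse}
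Let $T$ be finitary, preserve weak pullbacks, and send finite sets to countable sets. Then there are metrizable Stone spaces $K_t$ and groups $G_t$ of homeomorphisms, indexed by $t\in T1$, such that $T\cong\coprod_tT_{K_t,G_t}$. Naturally in the locale $X$,
\[
V_TX\cong\coprod_{t\in T1}X^{K_t}/G_t .
\]
\end{theorem}

\begin{proof}
The functor $T$ is the sum of its fibres over the points of $T1$, and these preserve weak pullbacks. A sum of powerlocale functors is a powerlocale functor: sums of locales commute with codirected limits, and relation liftings act componentwise. By Theorems~\ref{t:main} and~\ref{t:sym}, it suffices to show that $T\cong T_{K,G}$ when $T1$ is a singleton.

Consider the category of pairs $(S,\xi)$ with $S$ a finite ordinal and $\xi\in TS$. An arrow $(S,\xi)\to(S',\xi')$ is a map $f$ with $Tf(\xi)=\xi'$. This category is countable and has a terminal object. Every cospan in it can be completed to a commutative square, because $T$ preserves weak pullbacks. We can therefore build a sequence $(S_0,\xi_0)\leftarrow(S_1,\xi_1)\leftarrow\cdots$ with the following property:
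\begin{quote}
for every arrow $f$ into $(S_n,\xi_n)$, some bonding map $(S_m,\xi_m)\to(S_n,\xi_n)$ factors through $f$.
\end{quote}
To do so, schedule the countably many pairs $(n,f)$. At each step, complete the cospan formed by the scheduled arrow and the current bonding map.

Let $K=\lim_nS_n$, with projections $\pi_n$. For finite $S$, the set $C(K,S)$ is the colimit of the sets $S^{S_n}$. So $\rho(h\pi_n)=Th(\xi_n)$ defines a natural map $\rho\colon C(K,S)\to TS$. It has the following extension property.
\begin{itemize}
\item[$(*)$] If $f\colon S\to S'$, $\phi\in C(K,S')$ and $\xi\in TS$ satisfy $Tf(\xi)=\rho\phi$, then there is $\psi\in C(K,S)$ with $f\psi=\phi$ and $\rho\psi=\xi$.
\end{itemize}
Indeed, write $\phi=h\pi_n$, complete the cospan formed by $h$ and $f$, and factor a bonding map through the resulting arrow into $(S_n,\xi_n)$.

Taking $S'=1$ in $(*)$ shows that $\rho$ is surjective. Taking $f$ to be an inclusion shows that maps with the same value under $\rho$ have the same image. Let $G$ be the group of homeomorphisms $g$ of $K$ with $\rho(\omega g)=\rho\omega$ for all locally constant maps $\omega$ to finite sets. It remains to show that $\rho\phi=\rho\psi$ implies $\phi=\psi g$ for some $g\in G$.

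By $(*)$ applied to a projection, for every $\chi\in C(K,2)$ there is $\chi'$ with $\rho(\phi,\chi)=\rho(\psi,\chi')$. The same holds with $\phi$ and $\psi$ exchanged. Going back and forth, we obtain sequences $(\chi_n)$ and $(\chi'_n)$, each exhausting the countable set $C(K,2)$, such that
\[
\rho(\phi,\chi_1,\dots,\chi_n)=\rho(\psi,\chi'_1,\dots,\chi'_n)\qquad\text{for all }n.
\]
The maps $(\phi,\chi_1,\chi_2,\dots)$ and $(\psi,\chi'_1,\chi'_2,\dots)$ are closed embeddings of $K$ in $S\times2^{\mathbb N}$. Their images agree in every finite set of coordinates, so the images coincide. Hence there is a homeomorphism $g$ with $\phi=\psi g$ and $\chi_n=\chi_n'g$ for all $n$. Every $\omega$ factors through some $(\psi,\chi_1',\dots,\chi_n')$, so naturality of $\rho$ gives $\rho(\omega g)=\rho\omega$. Thus $g\in G$.
\end{proof}

\begin{corollary}\label{c:metric}
Let $T$ be as in Theorem~\ref{t:fraisse}, and let $(X,d)$ be a complete separable metric space. Then $V_TX$ is the topological sum, over $t\in T1$, of the metric spaces obtained from the pseudometrics
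\[
d_t(\phi,\psi)=\inf_{g\in G_t}\ \sup_{k\in K_t}\ d\big(\phi(k),\psi(gk)\big)
\]
on the sets of continuous maps $K_t\to X$. If $T$ preserves finite sets and $Y$ is compact Hausdorff, then $V_TY$ is the inverse limit of these spaces as $X$ ranges over the metrizable quotients of $Y$.
\end{corollary}

\begin{proof}
Fix $t$ and omit it from the notation. For finite $Q$, the frame of $Q^K$ consists of the up-sets of a countable poset, so it is countably presented. As in the proof of Corollary~\ref{c:weak}, $X^K$ is countably presented. It is therefore the space of continuous maps with the supremum metric. The group $G$ acts by isometries, so the invariant open sets are the open sets of $d_t$. This proves the first statement.

The resulting metric space is complete: a rapidly Cauchy sequence of orbits has a Cauchy sequence of representatives. Suppose that $X$ is compact and $T$ preserves finite sets. For a finite $\varepsilon$-net $N\subseteq X$, the finite set $C(K,N)/G$ is $2\varepsilon$-dense, so the space is compact. Now $Y$ is the codirected limit of its metrizable quotients, and $V_T$ preserves this limit. Limits of compact Hausdorff spaces are the same in spaces and in locales, which gives the second statement.
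\end{proof}

\begin{example}
Finite $K$ gives the usual symmetric powers. If $K$ is the Cantor space and $G$ its full homeomorphism group, then $T_{K,G}$ is the functor of non-empty finite subsets. So $V^+X\cong X^K/G$ for every locale $X$, and $d_t$ is the Hausdorff distance between images.

Theorem~\ref{t:sym} also covers the functor of finitely supported probability distributions, although that functor is uncountable. Take for $K$ the Stone space of the Lebesgue measure algebra of $[0,1]$, and for $G$ its group of measure-preserving automorphisms.
\end{example}

\section{Future work}\label{s:future}

We end with three questions that the classification leaves open.

\subsection*{Groupoids}
The proof of Theorem~\ref{t:fraisse} uses countability. By \citet{JT}, an exact functor whose values on maps are open is an internal locale in the topos of presheaves on $\Fin$, which classifies Boolean algebras. This suggests that the corresponding powerlocale functor is always a quotient $X^K/G$, with $K$ a bundle of Stone locales and $G$ an open localic groupoid. We have not proved this.

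\subsection*{Total relations}
The locale of probability valuations and the infinite power $X^{\mathbb N}$ are not powerlocale functors in our sense. On an inclusion of finite sets, the required left adjoint need not exist. Is there a classification of functors that lift only to those join maps that preserve the top element?

\subsection*{Constructivity}
Definition~\ref{d:hat} is a presentation of the kind that makes sense in any topos. The proof of Lemma~\ref{l:cover}, however, uses decidable equality on $L$. A constructive version of Theorem~\ref{t:gen} would be the main step towards a classification over an arbitrary base.

\end{document}
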